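# The anti-spherical law for Gram–Schmidt matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orthonormalise the columns of a square matrix with i.i.d. entries and keep a corner block. Mays conjectured that the eigenvalues of this block are asymptotically uniform for hyperbolic area. We prove this assuming only mean zero and variance one, whenever the numbers of deleted and retained rows both tend to infinity. We also prove a local law. Under a fourth moment assumption it holds in every disc predicted to contain much more than logarithmically many eigenvalues.

## 1. Introduction

Let $\xi$ be a real or complex random variable with $\mathbb E\xi=0$ and $\mathbb E|\xi|^2=1$. Let $X$ be an $N\times N$ matrix of independent copies of $\xi$, with columns $x_1,\dots,x_N$, and let $Q=(q_1,\dots,q_N)$ be its Gram–Schmidt orthonormalisation. Write $N=L+M$ and $\alpha=M/N$. Let $D$ be the bottom-right $M\times M$ block of $Q$, and let $\mu$ be the counting measure of its eigenvalues. We compare $\mu$ with
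$$d\nu(z)=\frac L\pi\,\frac{\mathbf 1_{|z|^2<\alpha}}{(1-|z|^2)^2}\,d^2z .$$
This measure has mass $M$, and on its support it is a multiple of hyperbolic area.

### Previous results

Mays [12] studies three ensembles, attached to the plane, the sphere and the hyperbolic plane (the "anti-sphere"). For the first two, the limit law is known for all i.i.d. entries of finite variance: these are the circular law of Tao and Vu [18] and the spherical law of Bordenave [1]. The corresponding statement for $D$ is the *anti-spherical conjecture* of [12, Chapter 7].

To my knowledge, all earlier limit laws for $D$ require Gaussian $\xi$, so that $Q$ is Haar distributed.

- For Haar unitary $Q$, the limit was found by Życzkowski and Sommers [19] and by Petz and Réffy [14].
- Dong, Jiang and Li [4] treated $\alpha\to0$ and $\alpha\to1$, and Meckes and Stewart [13] proved rates and rigidity.
- For Haar orthogonal $Q$, the limit is due to Khoruzhenko, Sommers and Życzkowski [9]; see also [12].

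These works rely on explicit eigenvalue densities. For general $\xi$, the matrix $Q$ has neither independent entries nor an invariant law.

### New results

**Theorem 1 (anti-spherical law).** *Let $L,M\to\infty$, at arbitrary rates. For every bounded continuous $\varphi$,*
$$\frac1M\int\varphi(z/\sqrt\alpha)\,d\mu(z)-\frac{1-\alpha}{\pi}\int_{|w|<1}\frac{\varphi(w)\,d^2w}{(1-\alpha|w|^2)^2}\longrightarrow0\quad\text{in probability.}$$

In particular, $\sqrt{N/M}\,D$ obeys the circular law when $\alpha\to0$. When $\alpha\to1$, the limit is uniform on the unit circle.

For the local law, put
$$\delta(v)=\mathbb E\big[|\xi|^2\min(1,v|\xi|^2)\big],\qquad \Delta_n=\sum_{k=1}^n\delta(1/k).$$
The function $\delta$ is nondecreasing and concave, $\delta(0+)=0$, and $\delta(v)\ge 3v/4$ on $[0,1]$. Thus $\frac34\log n\le\Delta_n=o(n)$. If $\mathbb E|\xi|^p<\infty$, then $\Delta_n=O(n^{2-p/2})$ for $2<p<4$, and $\Delta_n=O(\log n)$ for $p=4$.

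**Theorem 2 (local law).** *Let $L,M\to\infty$. Let $B_N$ be deterministic discs, with centres $z_N$ and radii $r_N$, such that $\nu(B_N)/\Delta_M\to\infty$. For every continuous $\varphi$ compactly supported in the open unit disc,*
$$\frac1{\nu(B_N)}\int\varphi\Big(\frac{z-z_N}{r_N}\Big)\,d(\mu-\nu)(z)\longrightarrow0\quad\text{in probability.}$$

The discs may meet the real axis or the spectral edge. With four moments and $\alpha$ bounded away from $0$ and $1$, the theorem covers all radii $r_N\gg\sqrt{(\log N)/N}$ at points of the support.

Both theorems follow from a determinant estimate. Set
$$\Phi(z)=\binom NM^{-1}\sum_{r=0}^M\binom{L+r}{r}|z|^{2r}.$$
In the Haar case this is $\mathbb E|\det(D-z)|^2$; see [5, 9].

**Theorem 3.** *For all $z$, we have $\mathbb E\log^+\big(|\det(D-z)|^2/\Phi(z)\big)\le C\Delta_M$. For every $\varepsilon>0$ there are $C_\varepsilon,n_\varepsilon$ such that, for $L,M\ge n_\varepsilon$ and $|z|^2\ge1/N$,*
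$$\mathbb P\Big(\big|\log|\det(D-z)|^2-\log\Phi(z)\big|>C_\varepsilon\Delta_M\Big)\le\varepsilon .$$

A much easier by-product is a local form of the spherical law. Finer fluctuation results for that model are known for complex entries with bounded density, all moments finite, and four moments matching the Gaussian [2].

**Theorem 4.** *Let $Y$ be an independent copy of $X$. As $N\to\infty$, Theorem 2 holds for the zeros of $\det(X-zY)$, with $d\nu=N\pi^{-1}(1+|z|^2)^{-2}d^2z$ and with $\Delta_N$ in place of $\Delta_M$.*

We do not treat bounded $L$, where hyperbolic uniformity already fails for Haar orthogonal matrices [9]. If $L\to\infty$ with $L=O(\Delta_M)$, Theorem 1 applies, but Theorem 2 does not resolve compact subsets of the unit disc.

### Method

We reveal the columns one at a time and track the second moment that the determinant would have if the remaining columns were Haar distributed. Each new column multiplies this quantity by a nonnegative quadratic polynomial. Exchangeability of the rows shows that this factor is usually close to one.

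Column exposure goes back to Girko's method of perpendiculars. Han and Song [6] recently compared log-determinants with second moments, with error $o(N)$, for matrices with independent atomless entries. They use fourth moments and row resampling. Other borrowed ideas are credited where they occur.

### Conventions

If $|\mathbb E\xi^2|=1$, then $\xi$ is a fixed phase times a real variable, and the phase only rotates the spectrum. So we assume either that $\xi$ is real and $\mathbb F=\mathbb R$, or that $|\mathbb E\xi^2|<1$ and $\mathbb F=\mathbb C$. In both cases
$$\mathbb E(\operatorname{Re}a\xi)^2\ge c|a|^2\qquad(a\in\mathbb F).\tag{1}$$

If $x_j$ lies in the span of the earlier $q_i$, we choose $q_j$ uniformly among the unit vectors orthogonal to them. This is needed with probability $o(1)$, by the result of [17] quoted in Section 7. The law of $Q$ is invariant under permutations of its rows.

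Constants $c,C>0$ depend only on $\xi$ and on indicated parameters. Inner products are linear in the second argument. The letter $x$ denotes a vector of independent copies of $\xi$, and $h(t)=\min(|t|,t^2)$.

## 2. Probabilistic tools

**Lemma 5.**

(a) *If $H\succeq0$, $\operatorname{tr}H=1$ and $\|H\|\le v\le1$, then $\mathbb Eh(\langle x,Hx\rangle-1)\le C\delta(v)$, with $C$ absolute.*

(b) *The variables $|\langle a,x\rangle|^2$, for unit vectors $a$ of any dimension, are uniformly integrable. For $0<w\le1$ and $t>0$, we have $\mathbb P(|\langle a,x\rangle|^2\ge t/w)\le C_t\,w\delta(w)$.*

(c) *There is $c_0\in(0,\frac12]$ such that, for every complex matrix $A\ne0$ and vector $b$,*
$$\mathbb P\big(\|Ax+b\|^2\le c_0\|A\|_{HS}^2\big)\le C\exp\big(-c\|A\|_{HS}^2/\|A\|^2\big).$$

*Proof.* (a) The off-diagonal part of the form has variance at most $2v$. Split the diagonal part according to whether $|x_i|^2\le1/v$, and centre both pieces. The first has variance at most $\delta(v)$, and the second has $L^1$ norm at most $2\delta(v)$. Now use $h(s+t)\le4h(s)+4h(t)$.

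(b) Truncating at $|x_i|^2=1/w$ and centring gives $\langle a,x\rangle=W_1+W_2$, with $\mathbb E|W_1|^4\le C\delta(w)/w$ and $\mathbb E|W_2|^2\le\delta(w)$. Both claims follow.

(c) Let $x'$ be an independent copy of $x$, and put $d=(x-x')/2$. Then $x$ has the law of $(x+x')/2+(\epsilon_id_i)_i$, where the $\epsilon_i$ are independent signs. Fix $\lambda$ with $\mathbb P(\lambda^{-1}\le|d_i|\le\lambda)>0$, and let $J$ be the set of indices where these inequalities hold. By Hoeffding's inequality, $\sum_{i\in J}\|Ae_i\|^2\ge c\|A\|_{HS}^2$ outside an event of the required probability.

Condition on everything except $(\epsilon_i)_{i\in J}$. Then $f=\|Ax+b\|$ is a convex $\lambda\|A\|$-Lipschitz function of these signs, and $\mathbb Ef^2\ge c\lambda^{-2}\|A\|_{HS}^2$. Conclude by Talagrand's inequality [11], in the form $\mathbb P(|f-(\mathbb Ef^2)^{1/2}|>t)\le Ce^{-ct^2/\mathrm{Lip}(f)^2}$. ∎

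Call a subspace of $\mathbb F^N$ *$\kappa$-spread* if each of its unit vectors has at least $\kappa N$ coordinates of modulus at least $\kappa/\sqrt N$. This is a form of the incompressibility of Rudelson and Vershynin [15]. We establish it by the small-ball method of [10].

**Lemma 6.** *For each $\rho>0$ there is $\kappa>0$ such that the orthogonal complement of $n\ge\rho N$ independent copies of $x\in\mathbb F^N$ is $\kappa$-spread with probability at least $1-e^{-cn}$.*

*Proof.* Put $\psi(t)=\min(|t|,1)$. By (1) and Lemma 5(b), $\mathbb E\psi(\operatorname{Re}\langle a,x\rangle)\ge c_1>0$ for all unit $a$. Let $\mathcal K$ be the set of unit vectors violating the spread condition, and put
$$S=\sup_{a\in\mathcal K}\sum_{l\le n}\big(\mathbb E\psi(\operatorname{Re}\langle a,x_l\rangle)-\psi(\operatorname{Re}\langle a,x_l\rangle)\big).$$
If the complement meets $\mathcal K$, then $S\ge c_1n$.

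Symmetrisation and contraction [11] give $\mathbb ES\le C\sqrt n\,\mathbb E\sup_{\mathcal K}|\langle a,Z\rangle|$, where $Z=n^{-1/2}\sum_l\epsilon_lx_l$. For $a\in\mathcal K$ and any $\lambda>0$,
$$|\langle a,Z\rangle|\le\kappa\|Z\|+\Big(\kappa N\lambda+\sum_i|Z_i|^2\mathbf 1_{|Z_i|^2>\lambda}\Big)^{1/2}.$$
The $|Z_i|^2$ are uniformly integrable. Taking $\lambda$ large and then $\kappa$ small gives $\mathbb ES\le c_1n/2$. The bounded differences inequality finishes the proof. ∎

Write $x_J$ for $x$ with its coordinates outside $J$ set to zero.

**Lemma 7.**

(a) *Let $u_1,\dots,u_p\in\mathbb F^N$ be orthonormal, with $p\le5$. Suppose every unit vector in their real span has at least $\kappa N$ coordinates in $J$ of modulus at least $\kappa/\sqrt N$. Then $S=(\operatorname{Re}\langle u_l,x_J\rangle)_{l\le p}$ satisfies*
$$\sup_s\mathbb P(|S-s|\le t)\le C_\kappa(t+N^{-1/2})^p.$$

(b) *Let $B\neq0$ be self-adjoint with $\kappa$-spread range, and let $F$ be a set of at most $\kappa N/4$ coordinates. Then*
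$$\mathbb P\big(|\langle x,Bx\rangle|\le t\|B\|\ \big|\ x_F\big)\le C_\kappa(t+1/N)^{1/8}.$$

*Proof.* (a) By (1), $|\mathbb Ee^{i\operatorname{Re}a\xi}|\le e^{-c|a|^2}$ for small $a\in\mathbb F$. At most $\kappa N/2$ indices $i$ satisfy $\sum_l|u_l(i)|^2>2p/(\kappa N)$. Using only the other indices, we obtain $|\mathbb Ee^{i\theta\cdot S}|\le e^{-c_\kappa|\theta|^2}$ for $|\theta|\le c_\kappa\sqrt N$. Esseen's inequality,
$$\sup_s\mathbb P(|S-s|\le t)\le Ct^p\int_{|\theta|\le1/t}|\mathbb Ee^{i\theta\cdot S}|\,d\theta,$$
gives the claim for $t\ge1/(c_\kappa\sqrt N)$. Smaller $t$ follow by monotonicity.

(b) We use decoupling, as in [3]. We may assume $\kappa N\ge4$. Let $a$ be a unit vector with $Ba=\pm\|B\|a$. Choose a set $J_2$ of $\lceil\kappa N/4\rceil$ indices outside $F$ on which $|a_i|\ge\kappa/\sqrt N$. Let $J_1$ be the complement of $F\cup J_2$. Part (a), with $p=1$ and parameter $\kappa/4$, applies to $a$ on $J_2$. It also applies on $J_1$ to every unit vector in the range of $B$.

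Put $y=x-x'$. By two applications of Cauchy–Schwarz, the fourth power of our probability is at most the probability that the event holds for all four combinations of $x_{J_1},x'_{J_1}$ with $x_{J_2},x'_{J_2}$. Taking the alternating sum bounds this by
$$\mathbb P\big(|\operatorname{Re}\langle y_{J_1},By_{J_2}\rangle|\le2t\|B\|\big).$$
By (a), $\|By_{J_2}\|\ge\|B\||\langle a,y_{J_2}\rangle|\ge\sqrt t\,\|B\|$ except with probability $C_\kappa(\sqrt t+N^{-1/2})$. Given such a $y_{J_2}$, part (a) on $J_1$ bounds the displayed probability by the same quantity. ∎

## 3. One column

Let $V\subset\mathbb F^N$ have dimension $k\geq1$ and orthogonal projection $P$. Suppose that
$$R(q)=\langle q,Hq\rangle+2\operatorname{Re}\langle g,q\rangle\ge0\quad\text{for all unit }q\in V,\tag{2}$$
where $g\in V$, $H=PHP\succeq0$ and $\operatorname{tr}H=k$. Put $v=\|H\|/k\in[1/k,1]$.

**Proposition 8.** *Let $q\in V$ be a random unit vector with $Px=\|Px\|q$, and put $\ell=\log\max(R(q),\frac12)$. For $0<t\le\frac12$:*

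(a) $|\mathbb E\ell|+\mathbb E\ell^2\le C\delta(v)$;

(b) $\mathbb P(R(q)\le t)\le C(\delta(v)t^{1/64}+v)$;

(c) *if $k\ge2$ and $V$ is $\kappa$-spread, then* $\mathbb P(R(q)\le t)\le C_\kappa(\delta(v)t^{1/64}+vN^{-1/16})$.

*Proof.* We first write $R$ as a square, by the classical trust-region argument. Let $q_*$ minimise $R$ on the unit sphere, so that $Hq_*+g=\lambda q_*$ for a real $\lambda$. On the sphere,
$$R(q)=R(q_*)+\langle q-q_*,(H-\lambda)(q-q_*)\rangle .$$
Real multiples of the vectors $q-q_*$ are dense in $V$ when the sphere is nontrivial in the sense of having two points, which is always the case. Hence $H-\lambda\succeq0$ on $V$, and $R(q)=\|Aq+b\|^2$ for some matrix $A=AP$ and vector $b$ over $\mathbb F$. Comparing even and odd parts gives $H=A^*A+\|b\|^2P$ and $g=A^*b$. Therefore
$$\|A\|_{HS}^2/k+\|b\|^2=1,\qquad\|g\|^2\le\|A\|^2\le kv,\qquad R(q)\le2\langle q,Hq\rangle\le2k .$$
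Put $s=\|Px\|^2/k$. By Lemma 5, $\mathbb Eh(s-1)\le C\delta(v)$ and $\mathbb P(s<c_0)\le Ce^{-ck}$.

*Proof of (a).* Put $y=\langle x,Hx\rangle/k$ and $\gamma=\operatorname{Re}\langle g,x\rangle/\sqrt k$, so that $R=y/s+2\gamma/\sqrt s$ when $s>0$. Let $\mathfrak m=h(y-1)+h(s-1)+\gamma^2$. We claim that
$$|\ell-(y-s+2\gamma)|+\ell^2\le C\mathfrak m+C\log^2(2k)\,\mathbf 1_{s<c_0}.$$
For $\mathfrak m\le10^{-4}$ this is Taylor's formula. Otherwise $1+y+s+|\gamma|\le C\mathfrak m$, and we use $R\le2y/c_0$ if $s\ge c_0$ and $R\le2k$ if $s<c_0$. Since $\mathbb E(y-s+2\gamma)=0$ and $\mathbb E\mathfrak m\le C\delta(v)$, part (a) follows.

*Proof of (b) and (c).* By (a), $\mathbb P(R\le\frac12)\le C\delta(v)$, so we may assume that $t$ is below a small constant. Then $\mathbb P(s>t^{-1/4})\le C\delta(v)t^{1/4}$. It remains to estimate the probability of
$$\mathcal E=\{R\le t,\ s\le t^{-1/4}\}.$$

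We start with an observation valid under the hypotheses of (c). Let $e$ be a unit vector with $u=A^*e\ne0$. Put $w=\|u\|^2/k\le v$, $\beta=\langle e,b\rangle$ and $B=|\beta|^2P-uu^*$. Since $k\ge2$, we have $\|B\|\ge kw/2$. On $\mathcal E$ we have $|\langle u,q\rangle+\beta|\le\sqrt t$, and hence
$$|\langle x,Bx\rangle|\le3\sqrt t\,ks\le6t^{1/4}\|B\|/w .$$
So Lemma 7(b) gives, whenever $|F|\le\kappa N/4$,
$$\mathbb P(\mathcal E\mid x_F)\le C_\kappa\eta,\qquad\eta=(t^{1/4}/w+1/N)^{1/8}.\tag{3}$$
Bounding a minimum by a geometric mean, we also have
$$\min(e^{-c/w},\eta)\le Cw\,(t^{1/64}+N^{-1/16}).\tag{4}$$

*Case 1: $\|b\|^2\le\frac12$.* Let $e$ be a top left singular vector of $A$, so that $w=\|A\|^2/k$. Let $A'$ be $A$ followed by the projection onto $b^\perp$. If $w\le\frac14$, then $\|A'\|_{HS}^2\ge k/2-kw\geq k/4$. On $\mathcal E$ we have $\|A'x\|^2\le t^{3/4}k$. Lemma 5(c) therefore gives $\mathbb P(\mathcal E)\le Ce^{-c/w}$, a bound that is trivial for $w>\frac14$. This proves (b). Together with (3) and (4), it proves (c).

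*Case 2: $\|b\|^2>\frac12$.* Take $e=b/\|b\|$. On $\mathcal E$ we have $|\langle u,q\rangle|\ge\frac12$, so we may assume $w\ge1/(4k)$. Then $\mathbb P(s<c_0)\le Ce^{-c/w}$, and $\mathcal E\cap\{s<c_0\}$ is handled as in Case 1.

On $\mathcal E'=\mathcal E\cap\{s\ge c_0\}$ we have $|\langle u,x\rangle|^2\ge c_0k/4$. Lemma 5(b) gives $\mathbb P(\mathcal E')\le Cw\delta(w)$. This proves (b), and it proves (c) if $w\le t^{1/8}$ or $N\le8/\kappa$.

Otherwise, partition the coordinates into $O(1/\kappa)$ sets $F$ of size at most $\kappa N/4$. On $\mathcal E'$, one of them satisfies $|\langle u,x_F\rangle|^2\ge c_\kappa k$. By Chebyshev's inequality this has probability at most $C_\kappa w$. Conditioning on $x_F$ and using (3),
$$\mathbb P(\mathcal E')\le C_\kappa w\eta\le C_\kappa w\,(t^{1/64}+N^{-1/8}).\qquad∎$$

## 4. The second-moment process

Fix $z$ and put $I=\{L+1,\dots,N\}$. For $0\le k\le M$, let $J_k$ be the set of the last $k$ indices. Let $V_k$ be the orthogonal complement of $q_1,\dots,q_{N-k}$, and let $\mathcal F_k$ be the σ-field these vectors generate. Time runs from $k=M$ down to $k=0$.

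For $T\subset J_k$, define an alternating $|T|$-form $\omega_T$ on $V_k$ as follows. Its value at $(y_l)_{l\in T}$ is the determinant of the $I\times I$ matrix whose column $l$ is the restriction to $I$ of
$$q_l-ze_l\quad(l\in I\setminus J_k),\qquad y_l\quad(l\in T),\qquad-ze_l\quad(l\in J_k\setminus T).$$
The squared norm of a form is the sum of the squared moduli of its values on increasing tuples from an orthonormal basis. Put
$$\Psi_k=\sum_{T\subset J_k}\binom k{|T|}^{-1}\|\omega_T\|^2 .$$
Thus $\Psi_0=|\det(D-z)|^2$.

**Lemma 9.** *Let $1\le k\le M$ and $j=N-k+1$. Then $\Psi_{k-1}=R_k(q_j)\Psi_k$, where $R_k$ is an $\mathcal F_k$-measurable function of the form (2) on $V_k$. Its parameter $v_k$ satisfies $\mathbb Ev_k\le2/k$.*

*Proof.* Write $\iota_q\omega=\omega(q,\cdot)$. For an $m$-form $\omega$, the quadratic form $q\mapsto\|\iota_q\omega\|^2$ lies between $0$ and $\|\omega\|^2\|q\|^2$, and it has trace $m\|\omega\|^2$.

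If $q_j=q$, the new form attached to $T\subset J_{k-1}$ is the restriction of $\omega_T+\iota_q\omega_{T\cup j}$ to $V_k\cap q^\perp$. Its squared norm is
$$\big(\|\omega_T\|^2\|q\|^2-\|\iota_q\omega_T\|^2\big)+\|\iota_q\omega_{T\cup j}\|^2+2\operatorname{Re}\langle\omega_T,\iota_q\omega_{T\cup j}\rangle .$$
With $m=|T|$, the first two terms are positive semidefinite forms of traces $(k-m)\|\omega_T\|^2$ and $(m+1)\|\omega_{T\cup j}\|^2$. The third term is real-linear in $q$. Divide by $\binom{k-1}m$, sum over $T$, and use
$$\frac{k-m}{\binom{k-1}m}=\frac k{\binom km},\qquad\frac{m+1}{\binom{k-1}m}=\frac k{\binom k{m+1}} .$$
If $\Psi_k>0$, this shows that $R_k=\Psi_{k-1}/\Psi_k$ has the form (2), and that
$$v_k\le\sum_{T\subset J_k}\pi(T)\Big(\frac{\mathbf 1_{j\notin T}}{k-|T|}+\frac{\mathbf 1_{j\in T}}{|T|}\Big),\qquad\pi(T)=\frac{\|\omega_T\|^2}{\binom k{|T|}\Psi_k}.\tag{5}$$
Here $0/0=0$, and $\pi$ is a probability distribution. If $\Psi_k=0$, then $\Psi_{k-1}=0$, and we set $R_k=1$ and $v_k=1/k$.

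Permuting the rows in $J_k$ preserves the law of $(q_1,\dots,q_{N-k})$ and fixes $e_l$ for $l\notin J_k$. It therefore permutes the numbers $\|\omega_T\|$ according to its action on subsets, and it preserves $\Psi_k$. So, on $\{\Psi_k>0\}$, the right side of (5) has the same expectation when $j$ is replaced by any element of $J_k$. Its sum over $j\in J_k$ is at most $2$. ∎

Write $R_k$ also for $R_k(q_j)$, and put $\ell_k=\log\max(R_k,\frac12)$. Proposition 8 applies conditionally on $\mathcal F_k$, and concavity gives $\mathbb E\delta(v_k)\le2\delta(1/k)$. Splitting each $\ell_k$ into its conditional mean and a martingale difference, we obtain, for every $K\ge0$,
$$\mathbb E\Big|\sum_{k=K+1}^M\ell_k\Big|\le C\Delta_M+C\sqrt{\Delta_M}\le C'\Delta_M .\tag{6}$$

**Proposition 10.** *For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for $N$ large, $1\le K\le M$ and all $z$,*
$$\mathbb P\big(\Psi_K\ge e^{-C_\varepsilon\Delta_M}\Psi_M\big)\ge1-\varepsilon .$$

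*Proof.* Fix $\rho\in(0,\frac12)$ and take $\kappa$ from Lemma 6. With probability $1-o(1)$, every $V_k$ with $k\le(1-\rho)N$ is $\kappa$-spread.

For $k>(1-\rho)N$, put $\theta_k=1$ and use Proposition 8(b). For $K<k\le(1-\rho)N$, put $\theta_k=N^{-1/16}$ and use Proposition 8(c), working on the $\mathcal F_k$-measurable event that $V_k$ is $\kappa$-spread. Denote the corresponding constant by $C_k$. In the first range it does not depend on $\rho$.

Let $t_k=\min\{\frac12,(\theta_kv_k/\delta(v_k))^{64}\}$. Then $\mathbb P(R_k\le t_k\mid\mathcal F_k)\le2C_k\theta_kv_k$. By Lemma 9, the probability that $R_k\le t_k$ for some $k>K$ is at most
$$C\rho+C_\kappa N^{-1/16}\log N+o(1).$$
This is below $\varepsilon/2$ if $\rho$ is small and $N$ is large. Moreover,
$$\mathbb E\Big[\mathbf 1_{R_k>t_k}\log^+\frac1{2R_k}\,\Big|\,\mathcal F_k\Big]\le\int_{t_k}^{1/2}2C_k\delta(v_k)t^{1/64}\,\frac{dt}t\le128\,C_k\delta(v_k).$$
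Since $\log R_k=\ell_k-\log^+(1/(2R_k))$, the result follows from (6) and Markov's inequality. ∎

## 5. The initial value

**Proposition 11.** *We have $\mathbb E\Psi_M=\Phi(z)$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for $L,M$ large and $|z|^2\ge1/N$,*
$$\mathbb P\big(\Psi_M\ge e^{-C_\varepsilon\Delta_M}\Phi(z)\big)\ge1-\varepsilon .$$

*Proof.* Let $P$ be the projection onto $V_M$. By Cauchy–Binet, $\|\omega_T\|^2=|z|^{2(M-|T|)}\det P_{TT}$. The principal $m\times m$ minors of $P$ sum to $\binom Mm$. So, by row exchangeability, for $|T|=m=M-r$,
$$\mathbb E\det P_{TT}=\binom Mm\Big/\binom Nm=\prod_{d=r+1}^M\frac d{L+d}=\binom{L+r}r\Big/\binom NM=:p_r .$$
This proves $\mathbb E\Psi_M=\Phi$.

Put $a_r=p_r|z|^{2r}$. For $1\le r\le5$ we have $a_{r-1}/a_r\le rN/(L+r)\le5M$. Hence some $r\ge5$ satisfies $\Phi\le(M+1)(5M)^5a_r$. Fix this $r$, let $T$ be the set of the last $M-r$ indices, and put $Z=\log(\det P_{TT}/p_r)$.

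It suffices to show that $\mathbb P(Z<-C_\varepsilon\Delta_M)\le\varepsilon/2$. Indeed, by exchangeability and Markov's inequality, at least half of the sets $T\subset I$ of this size then satisfy the same lower bound, with probability at least $1-\varepsilon$. The remaining polynomial factor is absorbed because $\log M=O(\Delta_M)$.

Let $Y_d$ be the upper-left $(L+d)\times L$ block of $X$. Let $\varrho_{l,d}$ be the distance from column $l$ of $Y_{d-1}$ to the span of its other columns. That span has codimension at least $d$, and $\varrho_{l,d}$ is nondecreasing in $d$. Lemmas 6 and 7(a), in dimension $L+4$ and with $p=5$, give
$$\mathbb P(\varrho_{l,5}\le t)\le Ct^5\qquad(t\ge L^{-1/2}).$$
So the event $\mathcal G=\{\min_l\varrho_{l,5}\ge L^{-1/2}\}$ satisfies
$$\mathbb P(\mathcal G^c)\le CL^{-3/2},\qquad\mathbb E[\varrho_{l,d}^{-4};\mathcal G]\le C\quad(d\ge5).$$

We have $\varrho_{l,d}^2\ge d\cdot s$, where $s=\|P'x\|^2/d$, $x$ is column $l$, and $P'$ is a projection of rank $d$ independent of $x$. For all $s\geq0$,
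$$s^{-1}\mathbf 1_{s\ge c_0}\le2-s+Ch(s-1).$$
Apply Lemma 5(a) to this inequality. On $\{s<c_0\}$, use Cauchy–Schwarz and Lemma 5(c). The result is
$$\mathbb E[\varrho_{l,d}^{-2};\mathcal G]\le\frac{1+C\delta(1/d)}d\qquad(d\ge5).\tag{7}$$

On $\mathcal G$, for $d\ge5$, the matrix $G=(Y_{d-1}^*Y_{d-1})^{-1}$ exists and has trace $\sum_l\varrho_{l,d}^{-2}$. The last row $y$ of $Y_d$ is independent of $G$ and $\mathcal G$. Put
$$\zeta_d=\frac d{L+d}\cdot\frac{\det Y_d^*Y_d}{\det Y_{d-1}^*Y_{d-1}}=\frac{d\,(1+yGy^*)}{L+d}.$$
By (7),
$$\mathbb E[\log\zeta_d;\mathcal G]\le\mathbb E[\zeta_d-1;\mathcal G]\le\frac L{L+d}\big(C\delta(1/d)+\mathbb P(\mathcal G^c)\big)\le C'\delta(1/d).$$

On $\mathcal G$ we have $P=1-Y_M(Y_M^*Y_M)^{-1}Y_M^*$. Hence $\det P_{TT}=\det Y_r^*Y_r/\det Y_M^*Y_M$, and $Z=-\sum_{d=r+1}^M\log\zeta_d$. It follows that $\mathbb E[-Z;\mathcal G]\le C\Delta_M$. Also $\mathbb EZ^+\le\mathbb Ee^Z=1$. Therefore $\mathbb E[Z^-;\mathcal G]\le C\Delta_M+1$, and Markov's inequality finishes the proof. ∎

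## 6. The last columns

In the real case the last column is determined up to sign, and Proposition 8(c) does not apply. We treat the last $K$ columns together, which leads to a determinant $\det(A+BO)$ with $O\in\mathrm O(K)$.

Such a determinant can vanish on a whole component of $\mathrm O(K)$. Rudelson and Vershynin [16] identified this obstruction for $B=1$ and complex orthogonal $A$. We show that it is unlikely here, by exchanging a retained row with a deleted one.

**Lemma 12.** *Let $A,B$ be complex $K\times K$ matrices with $\operatorname{rank}[A,B]=K$ and $AA^T\ne BB^T$. Then $\det(A+BO)\ne0$ for Haar-almost every $O\in\mathrm O(K)$.*

*Proof.* First let $A,B$ be $d\times K$, with $1\le d\le K$ and $\operatorname{rank}[A,B]=d$. Suppose that $A+BO$ has rank less than $d$ on a whole component of $\mathrm O(K)$. The points of maximal rank are open and dense in that component. At such a point, take any nonzero $u,w$ with $(A+BO)u=0$ and $w^T(A+BO)=0$.

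For real skew-symmetric $S$, the rank is locally constant along $Oe^{tS}$, so $u$ extends to a smooth curve of kernel vectors. Differentiating gives $w^TBOSu=0$, that is, $w^TASu=0$. As $S$ is arbitrary, $A^Tw$ is a multiple of $u$. It is nonzero, since otherwise $w^T[A,B]=0$. So the kernel is spanned by $A^Tw$, which forces $d=K$. Also $OA^Tw=-B^Tw$, and therefore $(AA^T-BB^T)w=0$.

Now suppose that the lemma fails. By analyticity the determinant vanishes on a component. Let the rows of $E$ be a basis of $\ker(AA^T-BB^T)$. By the preceding paragraph, $E$ has $d$ rows with $1\le d<K$, and $EA+EBO$ has rank less than $d$ on a dense subset of the component. The rank bound then holds on the whole component. Applying the preceding paragraph to $EA$ and $EB$ gives $d=K$, a contradiction. ∎

On $\mathbb C^{K+1}\oplus\mathbb C^K$, let $\mathfrak q(s,y)=s^Ts-y^Ty$. For a subspace $\Sigma$ of dimension $K+1$, call a coordinate $l$ of $s$ *$\eta$-bad* if $\Sigma\cap\{s_l=0\}$ contains a $K$-dimensional subspace on which $|\mathfrak q|\le\eta\|\cdot\|^2$.

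**Lemma 13.** *There is $\eta=\eta(K)>0$ such that every such $\Sigma$ has at most two $\eta$-bad coordinates.*

*Proof.* By compactness of Grassmannians, it suffices to exclude three $0$-bad coordinates. These would give three hyperplanes of $\Sigma$ on which $\mathfrak q$ vanishes.

A nondegenerate quadratic form in dimension $n$ cannot vanish on a subspace of dimension greater than $n/2$. The three hyperplanes are therefore distinct, because $\{s_l=s_{l'}=0\}$ has dimension $2K-1$. A quadratic form vanishing on three distinct hyperplanes is zero. So $\mathfrak q$ vanishes on $\Sigma$, which is impossible in dimension $2K+1$. ∎

**Proposition 14.** *For each $\varepsilon>0$ there are $K\ge1$ and $\tau>0$ such that, for $N$ large, $M>K$, $L\ge1$ and $z\ne0$,*
$$\mathbb P(\Psi_0\ge\tau\Psi_K)\ge1-\varepsilon .$$

*Proof.* Take $K=1$ if $\mathbb F=\mathbb C$. If $\mathbb F=\mathbb R$, take $K$ with $2/(K+1)<\varepsilon/3$. We may work on the event $\Psi_K>0$. Put $J=J_K$, and let the columns of $U$ be an $\mathcal F_K$-measurable orthonormal basis of $V_K$. Then $(q_j)_{j\in J}=UO$, where $O$ is the Gram–Schmidt orthonormalisation of $(U^*x_j)_{j\in J}$.

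*Step 1: reduction to size $K$.* Let $Z$ be the matrix with columns $q_l-ze_l$, $l\in I\setminus J$, restricted to the rows $I$. It has full column rank because $\Psi_K>0$. Let the rows of $W$ be a basis of its left kernel. There is $\gamma\ne0$ with $\det[Z,F]=\gamma\det(WF)$ for every $M\times K$ matrix $F$. Thus
$$\det(D-z)=\gamma\det(A+BO),\qquad A=-zW_J,\quad B=WU_I,$$
where $W_J$ consists of the columns of $W$ in $J$, and $U_I$ of the rows of $U$ in $I$.

Likewise, $\sum_T\|\omega_T\|^2$ is $|\gamma|^2$ times the sum of the squared moduli of the maximal minors of $[A,B]$. So $[A,B]$ has rank $K$, and we may choose $W$ to make the rows of $[A,B]$ orthonormal. Then $\Psi_K\le|\gamma|^2$, and
$$\Psi_0\ge\Psi_K\,|\det(A+BO)|^2.\tag{8}$$

*Step 2: the real obstruction is unlikely.* Let $\mathbb F=\mathbb R$ and $J^+=J\cup\{1\}$. Define $Z^+$ like $Z$, but using the rows $I\cup\{1\}$. Put
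$$\Sigma=\{(-zw_{J^+},U^Tw):\ w^TZ^+=0\},$$
where $w$ is extended by zero to $\mathbb C^N$.

When $\Psi_K>0$, the left kernel of $Z^+$ has dimension $K+1$, and the left kernel of $Z$ is its hyperplane $\{w_1=0\}$. Hence $\dim\Sigma=K+1$, and $\Sigma\cap\{s_1=0\}$ is the row space of $[A,B]$.

For $l\in J^+$, consider the event that $\dim\Sigma=K+1$ and $l$ is $\eta$-bad. These $K+1$ events do not depend on the choice of $U$. They have equal probabilities, by exchangeability of the rows in $J^+$. By Lemma 13, at most two of them occur. So, outside an event of probability at most $2/(K+1)$,
$$\|AA^T-BB^T\|\ge\eta.\tag{9}$$

*Step 3: anti-concentration.* By Lemma 6, $V_K$ is $\kappa$-spread with probability $1-o(1)$, for a fixed $\kappa$. We claim that there is $\tau>0$ such that, for large $N$,
$$\mathbb P\big(|\det(A+BO)|^2<\tau\mid\mathcal F_K\big)\le\varepsilon/3$$
whenever $V_K$ is $\kappa$-spread and, in the real case, (9) holds.

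If not, there is a sequence of counterexamples $(U,A,B)$ with $N\to\infty$ and $\tau\to0$. Pass to a subsequence along which $(A,B)$ converges. Write $U^*x=\sum_in_ix_i$, so that $\sum_i\|n_i\|^2=K$. At most $K\sqrt N$ indices have $\|n_i\|>N^{-1/4}$. By spreadness and (1), the sum over the other indices has real covariance bounded above and below.

By Lindeberg's theorem, that sum converges along a subsequence to a nondegenerate Gaussian. The remaining sum is independent of it and tight. So $U^*x$ has a subsequential limit with a density. Consequently $O$ converges in law to a limit that is absolutely continuous with respect to Haar measure.

The limiting determinant is almost surely nonzero. In the real case this is Lemma 12, and in the complex case it is clear because $K=1$. This contradicts the choice of the sequence and proves the claim. The proposition now follows from (8). ∎

## 7. Proofs of the theorems

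**Proof of Theorem 3.** We have $\log\Psi_0\le\log\Psi_M+\sum_{k\le M}\ell_k$ and $\mathbb E\Psi_M=\Phi$. With (6), this gives the first assertion, and hence the upper tail bound. For the lower tail, take $K$ from Proposition 14 and combine Propositions 11, 10 and 14. ∎

**Proof of Theorem 2.** Define
$$\Theta(z)=\begin{cases}M\log\alpha+L\log\dfrac{1-\alpha}{1-|z|^2},&|z|^2\le\alpha,\\[2mm] M\log|z|^2,&|z|^2\ge\alpha.\end{cases}$$
This function is $C^1$, and $\nabla^2\Theta=4\pi\nu$. We first check that, uniformly in $z$ and $L$,
$$\log\Phi=\Theta+O(\log M).\tag{10}$$
Put $t=|z|^2$. For $t\ge\alpha$ the terms of $\Phi$ increase with $r$, so $t^M\le\Phi\le(M+1)t^M$. For $t\le\alpha$,
$$(1-t)^{L+1}\binom NM\Phi(z)=\mathbb P\big(\mathrm{Bin}(N+1,t)\le M\big).$$
By Markov's inequality, this probability is at least $(1-\alpha)/(M+1)$. Also $1-t\ge1-\alpha\ge1/(M+1)$. Comparing with the value at $t=\alpha$ proves (10).

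On the unit disc, put
$$u_N(w)=\frac{\log|\det(D-z)|^2-\Theta(z)}{\nu(B_N)},\qquad z=z_N+r_Nw .$$
The set $\{|z|^2<1/N\}$ occupies a vanishing fraction of $B_N$, because a disc of radius $O(N^{-1/2})$ that meets it has bounded $\nu$-mass. So Theorem 3 and (10) give
$$\mathbb E\int u_N^+\to0,\qquad\mathbb E\int\min(|u_N|,1)\to0 .$$
From any subsequence, extract a further one along which both integrals tend to zero almost surely, and fix such an outcome.

Let $\tilde\mu_N$ and $\tilde\nu_N$ be the restrictions of $\mu$ and $\nu$ to $B_N$, rescaled to the unit disc and divided by $\nu(B_N)$. The functions $f_N(w)=\int\log|w-w'|^2\,d\tilde\nu_N(w')$ are bounded in $L^2$ of the disc. The functions $u_N+f_N$ are subharmonic, and their positive parts are bounded in $L^1$. They are therefore locally uniformly bounded above.

A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [8, Theorem 4.1.9]. The first alternative is excluded, since $u_N\to0$ in measure and $f_N$ is bounded in $L^2$. Along a subsequence, $u_N$ is thus locally uniformly integrable, and so it tends to zero in $L^1_{\rm loc}$.

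Since $\nabla^2u_N=4\pi(\tilde\mu_N-\tilde\nu_N)$, the theorem follows for smooth $\varphi$. Positivity of the measures and uniform approximation extend it to continuous $\varphi$. ∎

**Proof of Theorem 1.** Apply Theorem 2 to $B_N=\{|z|<2\sqrt\alpha\}$, for which $\nu(B_N)=M\gg\Delta_M$. A cutoff equal to one on $\{|z|^2\le\alpha\}$ captures all but $o(M)$ of the mass of $\mu$, in probability. So the convergence extends to all bounded continuous $\varphi$. ∎

**Proof of Theorem 4.** Put $W=(X-zY)/\sqrt{1+|z|^2}$. Its entries are i.i.d. with mean zero and variance one, and their $\delta$-function is at most $8\delta$. In particular $\mathbb E|\det W|^2=N!$. We show that $\log(|\det W|^2/N!)/\Delta_N$ is tight, uniformly in $z$. By symmetry we may assume $|z|\le1$.

Write $|\det W|^2/N!=\prod_{k=1}^Ns_k$. Here $ks_k$ is the squared norm of the projection of column $N-k+1$ onto a $k$-dimensional subspace orthogonal to the earlier columns. Put $\ell_k=\log\max(s_k,c_0/2)$. Then
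$$|\ell_k-(s_k-1)|+\ell_k^2\le Ch(s_k-1).$$
As in (6), Lemma 5(a) gives $\mathbb E|\sum_{k>K}\ell_k|\le C\Delta_N$. By Lemma 5(c), applied conditionally on $Y$, we have $\ell_k=\log s_k$ for all $k>K$ except with probability $Ce^{-cK}$.

For the last $K$ factors we use [17, Theorem 2.1]. It implies that, for some constant $b$, the least singular value of $X+F$ is at least $N^{-b}$ with probability $1-O(1/N)$, uniformly over deterministic $F$ with $\|F\|\le N^2$. Since $\|Y\|\le N^2$ with probability at least $1-N^{-2}$, these factors cost at most $O(K\log N)=O(K\Delta_N)$. This proves the lower tail bound. The upper bound follows from $\mathbb E\log^+(|\det W|^2/N!)\le1$.

Now repeat the proof of Theorem 2 with $\Theta(z)=\log N!+N\log(1+|z|^2)$. (See [7] for the geometry of this ensemble.) ∎
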